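\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pp}{\mathcal P_\perp}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dt}{\,\mathrm dt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esup}{ess\,sup}

\begin{document}
\title{Time-periodic flow around a body with vanishing net motion:\\ data of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Navier--Stokes equations are considered outside a three-dimensional body that translates with a time-periodic velocity. A time-periodic weak solution is shown to exist whenever the integral of a norm of the data over one period stays below a multiple of the logarithm of the period. The amplitude of the data, including the flux through the boundary, need not be small. If the net motion of the body vanishes, the solution decays like $|x|^{-1}$ and its leading term is a Landau solution. In particular, every stroke that returns the body to its starting point generates a physically reasonable flow when repeated with a long enough period. These flows are strong, with bounds independent of the period, exactly when a single stroke applied to the liquid at rest produces no singularity.
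\end{abstract}

\section{Introduction}

Let a rigid body $\mathcal B\subset\R^3$ translate with a $T$-periodic velocity $v_b(t)$ through a viscous liquid that fills $\Omega:=\R^3\setminus\overline{\mathcal B}$ and is at rest at infinity. With unit viscosity, and in coordinates that follow the body, the velocity $u$ and pressure $p$ of a $T$-periodic flow obey
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu+(u-v_b)\cdot\nabla u=\Delta u-\nabla p+f &&\text{in }\R\times\Omega,\\
&\Div u=0&&\text{in }\R\times\Omega,\\
&u=u_*&&\text{on }\R\times\partial\Omega,\\
&\lim_{|x|\to\infty}u(t,x)=0,\qquad u(t+T,x)=u(t,x).
\end{aligned}\right.
\end{equation}
The force $f$ and the boundary velocity $u_*$ are also $T$-periodic. The displacement of the body is $X(t):=\int_0^tv_b(s)\,\mathrm ds$, and $X(T)$ is its \emph{net motion}.

Galdi and Kyed \cite{GK} solved \eqref{NS} under three hypotheses: the net motion is nonzero, the body moves along one axis, and the data are small. The case they leave aside,
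\begin{equation}\label{zero}
X(T)=0,
\end{equation}
is the harder one at infinity. There is no Oseen drift, and the expected decay $|x|^{-1}$ is critical for the nonlinearity. The decay theorems known to us in this case all require data of small amplitude.

In this paper the size of the data is measured by
\begin{equation}\label{size}
\NN:=\int_0^T\rho(t)\dt,\qquad
\rho:=|v_b|+\norm{u_*}_{C^3(\partial\Omega)}+\norm{\partial_tu_*}_{C^3(\partial\Omega)}+\norm f_2,
\end{equation}
and the only restriction on it is
\begin{equation}\label{cond}
1+\NN\le c\log T .
\end{equation}
Theorem \ref{main} shows that under \eqref{cond} problem \eqref{NS} has a weak solution. If \eqref{zero} holds, this solution is pointwise $O(|x|^{-1})$ and asymptotic to a Landau solution.

Call a \emph{stroke} any smooth triple $(v_b,u_*,f)$ that vanishes outside the time interval $(0,1)$. If a stroke is repeated with period $T$, then $\NN$ does not depend on $T$. Hence \eqref{cond} holds for all large $T$, whatever the Reynolds number of the stroke, the path of the body, or the flux through its surface. The same is true of a fast stroke followed by a slow return. Theorem \ref{strong} determines the strokes for which these flows are strong with bounds independent of $T$.

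Large data present two obstacles. First, when $u_*$ carries a large flux, Hopf's extension does not exist \cite{Tak}, and the usual a priori bound is lost. We prove a gap instead: the energy dissipated in one period cannot lie between $\Lambda$ and $2\Lambda$, where $\Lambda$ depends on $\NN$ but not on $T$. This suffices for a degree argument (Theorem \ref{reg}). Second, without drift a finite Dirichlet integral is not known to imply any rate of decay. Here we use that the dissipation is small when measured at the diffusion length $\sqrt T$. On damped approximations, which have finite energy, the mean flow can then be identified with a small solution in $L^{3,\infty}$. The resulting bound survives the removal of the damping and leads to pointwise estimates (Theorem \ref{far}).

This is not a solution of the problem for arbitrary data at a given period. That problem contains Finn's question on the decay of large steady flows \cite{Finn}, and it remains open. For time-independent data, \eqref{cond} is a smallness condition.

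Time-periodic Navier--Stokes flows were first studied by \textsc{Serrin} \cite{Ser}, \textsc{Prodi} \cite{Pro} and \textsc{Yudovich} \cite{Yud}. Around a rigidly moving body, \textsc{Galdi} and \textsc{Silvestre} \cite{GSi} constructed weak solutions of any size, without a rate of decay. For nonzero net motion, the far field of sufficiently regular solutions is described in \cite{Eit,ES}. Small solutions with critical decay were obtained for a body at rest in \cite{Yam,GSo,KMT} and for a moving body in \cite{Gal20,Gal22,His}. The Landau asymptotics is due to \textsc{Korolev} and \textsc{\v Sver\'ak} \cite{KS} for small steady flows, and to \textsc{Kang}, \textsc{Miura} and \textsc{Tsai} \cite{KMT} for small periodic ones; see also \cite{Aoy}. The closest earlier results are \cite{Gal20} and \cite{KMT}. Our proof borrows the scaling behind \textsc{Leray}'s eventual regularity \cite{Ler}, the splitting of \textsc{Calder\'on} \cite{Cal}, the uniqueness argument of \textsc{Kozono} and \textsc{Yamazaki} \cite{KY}, and \textsc{Wolf}'s removal of the harmonic pressure \cite{Wolf}.

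\section{Notation}

The body $\mathcal B$ is a bounded domain with smooth connected boundary. We assume $0\in\mathcal B$ and fix $R_0$ with $\overline{\mathcal B}\subset B_{R_0}$, where $B_R$ is the ball of radius $R$ about the origin. The data are smooth, and $f$ vanishes for $|x|>R_0$. Their size enters the estimates only through $\NN$.

We write $\norm\cdot_q$ and $\norm\cdot_{q,\infty}$ for the norms of $L^q$ and weak $L^q$ in the space variable, and $(\cdot,\cdot)$ for the $L^2$ pairing. For tensors, $(u\otimes v)_{ij}=u_iv_j$, $(\Div S)_j=\partial_iS_{ij}$ and $(S,\nabla\varphi)=\int S_{ij}\partial_i\varphi_j$. The Helmholtz projection is $\Pi$.

The constant $C$ may change from line to line. Except in Theorem \ref{strong} and its proof, it depends at most on $\Omega$, $R_0$ and a fixed exponent $\alpha\in(1,2)$.

\section{Preliminaries}

Let $H^1_{0,\sigma}(\Omega)$ and $D^{1,2}_{0,\sigma}(\Omega)$ be the completions of the solenoidal fields in $C_0^\infty(\Omega)$ in the $H^1$ norm and in $\norm{\nabla\cdot}_2$, respectively. Their elements are extended by zero to $\R^3$. For periodic functions, $L^q(Y)$ refers to one period, $\PP$ is the mean over a period, and $\Pp:=\mathrm{Id}-\PP$.

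The operator $J_\kappa$ is spatial convolution with a standard mollifier of radius $\kappa$. It preserves solenoidality and is bounded on Lebesgue and Lorentz spaces, uniformly in $\kappa$. The H\"older and Sobolev inequalities in Lorentz spaces give, for $V\in L^6(\R^3)$,
\begin{equation}\label{lor}
\norm{UV}_{\frac32,\infty}\le C\norm U_{3,\infty}\norm V_{3,\infty},\qquad
\norm{UV}_2\le C\norm U_{3,\infty}\norm{\nabla V}_2 .
\end{equation}

For $b\in\R^3$, the \emph{Landau solution} $U^b$ is the solenoidal field, homogeneous of degree $-1$, that solves
\[
-\Delta U+\Div(U\otimes U)+\nabla P=b\,\delta_0 .
\]
Its explicit form \cite{KS} shows that if $\varepsilon:=\sup|x||U^b|$ is small, then $|b|+\sup|x|^2|\nabla U^b|\le C\varepsilon$.

Two known theorems will be used. The first is a special case of the regularity criterion of Jia and \v Sver\'ak \cite[Theorem 2.2]{JS}, which extends that of \cite{CKN}. Put $Q_r:=(-r^2,0)\times B_r$.

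\begin{thm}\label{JS}
There are $\varepsilon_1,\gamma,C>0$ with the following property. Let $B$ and $W\in L^\infty L^2\cap L^2H^1(Q_1)$ be solenoidal, with $|B|\le1$, and let $\pi\in L^{3/2}(Q_1)$. Assume that, as distributions in $Q_1$,
\begin{gather*}
\partial_tW-\Delta W+(W+B)\cdot\nabla W+W\cdot\nabla B+\nabla\pi=0,\\
(\partial_t-\Delta)\tfrac{|W|^2}2+|\nabla W|^2+\Div\Big(\tfrac{|W|^2}2(W+B)+\pi W\Big)+(W\cdot\nabla B)\cdot W\le0 .
\end{gather*}
If $\norm W_{L^3(Q_1)}+\norm\pi_{L^{3/2}(Q_1)}\le\varepsilon_1$, then $\norm W_{C^\gamma(Q_{1/2})}\le C$.
\end{thm}

The second is the time-independent case of \cite[Theorem 1.2]{KMT}.

\begin{thm}\label{KMT}
There are $\varepsilon_2,C>0$, depending on $\alpha$, with the following property. Let $-\Delta U+U\cdot\nabla U+\nabla P=\Div F$ and $\Div U=0$ for $|x|>6$, and assume
\[
\varepsilon:=\sup_{|x|>6}|x|^{1+\alpha}|F|+\norm U_{L^{3,\infty}(|x|>6)}+\sup_{6<|x|<7}\big(|U|+|\nabla U|+|P|\big)\le\varepsilon_2 .
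\]
Then there is $b\in\R^3$ such that $|U|\le C\varepsilon|x|^{-1}$ and $|U-U^b|\le C\varepsilon|x|^{-\alpha}$ for $|x|>6$.
\end{thm}

We also need the oscillatory part of the time-periodic Stokes fundamental solution, introduced by Kyed \cite{Kyed}.

\begin{lem}\label{kernel}
There is a $1$-periodic matrix kernel $\Gamma$ with
\begin{equation}\label{kerest}
|\nabla^l\Gamma(s,x)|\le C_l(|x|+\sqrt s)^{-3-l}\qquad(0<s<1,\ l\ge0)
\end{equation}
such that convolution with $\Gamma$ over $(0,1)\times\R^3$ acts as $(\partial_t-\Delta)^{-1}\Pi$ on $1$-periodic fields of mean zero.
\end{lem}

\begin{proof}
The kernel $O(t,x)$ of $e^{t\Delta}\Pi$ satisfies $|\partial_t^j\nabla^lO|\le C_{j,l}(|x|+\sqrt t)^{-3-l-2j}$. For $0<s<1$ put
\[
\Gamma(s,x):=\sum_{n\ge0}\big(O(s+n,x)-O(1+n,x)\big).
\]
For $n\ge1$, the $l$-th derivatives of the $n$-th term are bounded by $C_l(|x|+\sqrt n)^{-5-l}$. Summation gives \eqref{kerest}. The spatial Fourier transform of $\Gamma(s,\cdot)$ is
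\[
\frac{e^{-s|\xi|^2}-e^{-|\xi|^2}}{1-e^{-|\xi|^2}}\,\widehat\Pi(\xi).
\]
For $k\ne0$, its $k$-th Fourier coefficient in $s$ is $(2\pi ik+|\xi|^2)^{-1}\widehat\Pi(\xi)$.
\end{proof}

Finally, we fix a solenoidal cut-off. Let $\chi$ be smooth, with $\chi=0$ on $B_{5/4}$ and $\chi=1$ outside $B_{7/4}$. Let $\mathfrak B$ be a Bogovski\u\i\ operator on the annulus $\{1<|x|<2\}$; see \cite[Section III.3]{Book}. It is bounded from $L^q$ to $W^{1,q}_0$ for $1<q<\infty$, preserves $C_0^\infty$, and satisfies $\Div\mathfrak Bg=g$ when $\int g=0$. Put
\[
\KK\varphi:=\chi\varphi-\mathfrak B(\nabla\chi\cdot\varphi).
\]
If $\varphi\in C_0^\infty(\R^3)$ is solenoidal, then $\KK\varphi$ is a solenoidal test field supported in $\{|x|>1\}$. For any smooth $\varphi$, the field $\varphi-\KK\varphi$ is supported in $B_2$, and
\begin{equation}\label{cut}
\norm{\varphi-\KK\varphi}_{W^{1,q}}\le C\norm\varphi_{W^{1,q}(B_2)}\qquad(q=2,3).
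\end{equation}

\section{A Far-Field Theorem}

In this section the period is $1$, and the equations are imposed only for $|x|>1$. The theorem concerns limits of damped and mollified flows with small dissipation. The field $A$ will later carry the flux.

\begin{thm}\label{far}
There are $\eta_0,\theta\in(0,1)$ and $C$ such that the following holds for $0<\eta\le\eta_0$. Let $A$ be a $1$-periodic field that vanishes for $|x|\le1$. For $|x|>1$, let $A(t,\cdot)$ be the gradient of a harmonic function, with $|A|\le\eta|x|^{-2}$. Let $\delta_n,\kappa_n\in(0,1]$ tend to $0$. Let $v_n\in L^\infty(L^2(\R^3))\cap L^2(H^1(\R^3))$ be solenoidal and $1$-periodic, with
\begin{equation}\label{small}
\int_0^1\norm{\nabla v_n}_2^2\dt+\esup_t\norm{\Pp v_n(t)}_2^2\le\eta^2 .
\end{equation}
Assume that
\begin{equation}\label{app}
\partial_tv_n+\delta_nv_n-\Delta v_n+\Div S_n=0,\qquad
S_n:=(J_{\kappa_n}v_n+A)\otimes v_n+v_n\otimes A,
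\end{equation}
holds against solenoidal test fields supported in $\{|x|>1\}$, and that $v_n\to v$ in $L^2_{\rm loc}(\R\times\R^3)$. Then there is $b\in\R^3$ such that $u:=v+A$ satisfies, almost everywhere in $\{|x|>6\}$,
\begin{equation}\label{farest}
|\Pp u|\le C\eta^\theta|x|^{-2},\qquad
|\PP u-U^b|\le C\eta^\theta|x|^{-\alpha},\qquad
|U^b|\le C\eta^\theta|x|^{-1}.
\end{equation}
\end{thm}

Three lemmas prepare the proof. Write $M_n:=\PP v_n$ and $w_n:=\Pp v_n$, and define $M$ and $w$ likewise from $v$. By \eqref{small}, Sobolev's inequality and interpolation,
\begin{equation}\label{basic}
\begin{gathered}
\norm{M_n}_6+\norm{w_n}_{L^4(L^3)}+\norm{w_n}_{L^2(L^2\cap L^6)}\le C\eta,\\
\norm{S_n}_{L^2(L^{3/2}+L^3)}\le C\eta^2 .
\end{gathered}
\end{equation}
The sequence $v_n$ is bounded in $L^{10/3}_{\rm loc}$, so $v_n$ and $J_{\kappa_n}v_n$ converge to $v$ in $L^3_{\rm loc}$. Hence $S_n$ converges weakly in $L^2(L^{3/2}+L^3)$ to
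\[
S:=v\otimes v+A\otimes v+v\otimes A .
\]

The first lemma bounds the mean flow in a critical norm. It is the only place where $\delta_n>0$ matters.

\begin{lem}\label{mean}
If $\eta_0$ is small, then $\norm M_{3,\infty}\le C\eta$.
\end{lem}

\begin{proof}
By lower semicontinuity it suffices to bound $M_n$. Fix $n$, and write $\delta=\delta_n$ and $J=J_{\kappa_n}$. Put
\[
\ell(\varphi):=\delta(M_n,\varphi)+(\nabla M_n,\nabla\varphi)-(\PP S_n,\nabla\varphi).
\]
We have
\[
\PP S_n=JM_n\otimes M_n+F_1,\qquad F_1:=\PP(Jw_n\otimes w_n+A\otimes v_n+v_n\otimes A).
\]
From \eqref{basic} and $\norm{A(t)}_2+\norm{A(t)}_3\le C\eta$ we get $\norm{F_1}_{3/2}+\norm{F_1}_2\le C\eta^2$.

Let $\varphi\in C_0^\infty(\R^3)$ be solenoidal. Averaging \eqref{app} in time gives $\ell(\KK\varphi)=0$. By \eqref{cut},
\[
|\ell(\varphi)|=|\ell(\varphi-\KK\varphi)|\le C\eta\norm\varphi_{H^1(B_2)} .
\]
By the Hahn--Banach theorem, $\ell(\varphi)=(h,\varphi)+(F_2,\nabla\varphi)$, where $h,F_2\in L^2(B_2)$ have norm at most $C\eta$. Put $F:=F_1+F_2+\nabla(-\Delta)^{-1}h$. Then
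\begin{equation}\label{steady}
\delta(M_n,\varphi)+(\nabla M_n,\nabla\varphi)=(JM_n\otimes M_n+F,\nabla\varphi),\qquad
\norm F_{\frac32,\infty}+\norm F_2\le C\eta .
\end{equation}
Since $M_n\in H^1(\R^3)$, this identity extends to all solenoidal $\varphi\in H^1(\R^3)$.

Next we construct a small solution of the same equation. Let $Y$ be the space of solenoidal fields in $H^1\cap L^{3,\infty}$, with norm
\[
\norm N_Y:=\norm N_{3,\infty}+\norm{\nabla N}_2+\sqrt\delta\,\norm N_2 .
\]
The operator $\mathcal G:=-(\delta-\Delta)^{-1}\Pi\Div$ is the composition of $(-\Delta)^{-1/2}$ with a Mikhlin multiplier whose bounds do not depend on $\delta$. Together with Plancherel's theorem, this gives
\[
\norm{\mathcal GG}_Y\le C\big(\norm G_{\frac32,\infty}+\norm G_2\big).
\]
By \eqref{lor}, the map $N\mapsto\mathcal G(JN\otimes N+F)$ is a contraction on a ball of radius $C\eta$ in $Y$. Its fixed point $N$ solves \eqref{steady} in place of $M_n$.

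Test the difference of the two equations with $D:=M_n-N$. Since $(JM_n\otimes D,\nabla D)=0$, we obtain from \eqref{lor}
\[
\delta\norm D_2^2+\norm{\nabla D}_2^2=(JD\otimes N,\nabla D)\le C\eta\norm{\nabla D}_2^2 .
\]
For small $\eta_0$ this forces $M_n=N$.
\end{proof}

The second lemma removes a potential field from $v$. What remains solves an equation in the whole space and is regular away from the origin.

\begin{lem}\label{local}
If $\eta_0$ is small, then $v=W+H$, where $H\in L^\infty(L^2)$ satisfies $|H|\le C\eta|x|^{-3}$ for $|x|\ge3$, and
\begin{equation}\label{whole}
\partial_tW-\Delta W=\Pi(k-\Div S)\qquad\text{in }\R\times\R^3 .
\end{equation}
Here $k$ is a $1$-periodic distribution with
\begin{equation}\label{kbound}
|\langle k(t),\varphi\rangle|\le\beta(t)\norm\varphi_{C^2(\overline{B_2})},\qquad\norm\beta_{L^2(0,1)}\le C\eta .
\end{equation}
Moreover, there is $\theta\in(0,1)$ such that, for almost every $t$,
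\begin{equation}\label{hold}
\norm{v(t)}_{C^{\gamma/2}(|x|\ge4)}+\norm{A(t)}_{C^{\gamma/2}(|x|\ge4)}\le C\eta^\theta .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathfrak B^*$ be the $L^2$ adjoint of $\mathfrak B$, and put
\[
r_n:=(1-\chi)v_n+(\mathfrak B^*v_n)\nabla\chi,\qquad H_n:=\Pi r_n,\qquad W_n:=v_n-H_n .
\]
Then $(W_n,\varphi)=(v_n,\KK\varphi)$ for solenoidal $\varphi$. The field $r_n$ is supported in $B_2$, and $\norm{r_n(t)}_2\le C\norm{v_n(t)}_{L^2(B_2)}\le C\eta$. Thus $H_n$ is the gradient of a harmonic function for $|x|>2$, and
\[
|H_n|+|\nabla H_n|\le C\eta|x|^{-3}\qquad(|x|\ge3).
\]

Testing \eqref{app} with $\KK\varphi$ shows that
\[
\partial_tW_n+\delta_nW_n-\Delta W_n+\Div S_n=k_n
\]
against all solenoidal test fields on $\R\times\R^3$, where
\[
\langle k_n,\varphi\rangle:=(r_n,\Delta\varphi)+\big(\nabla v_n-S_n,\nabla(\varphi-\KK\varphi)\big).
\]
By \eqref{cut} and \eqref{basic}, $k_n$ satisfies \eqref{kbound}. For fixed $n$, the field $J_{\kappa_n}v_n$ is bounded, so $S_n\in L^2(L^2)$. Every term therefore takes values in a Sobolev space $H^{-s}(\R^3)$, and we may apply $\Pi$. This yields
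\begin{equation}\label{Wn}
\begin{gathered}
\partial_tW_n+\delta_nW_n-\Delta W_n+\Div S_n+\nabla q_n=k_n,\\
q_n:=\Delta^{-1}\Div(k_n-\Div S_n).
\end{gathered}
\end{equation}
Let $Q$ be a translate of $Q_1$ with spatial centre $x_0$, where $|x_0|\ge4$. The Calder\'on--Zygmund inequality, \eqref{basic} and \eqref{kbound} give
\begin{equation}\label{cyl}
\norm{W_n}_{L^3(Q)}+\norm{q_n}_{L^{3/2}(Q)}\le C\eta .
\end{equation}

Locally in $\{|x|>2\}$ we have $W_n\in L^2H^1$, $q_n\in L^2L^2$ and $\partial_tW_n\in L^2H^{-1}$. We may therefore multiply \eqref{Wn} by $W_n$. With $u_n:=J_{\kappa_n}v_n+A$, the result is
\begin{multline*}
(\partial_t-\Delta)\tfrac{|W_n|^2}2+\delta_n|W_n|^2+|\nabla W_n|^2+\Div\Big(\tfrac{|W_n|^2}2u_n+q_nW_n\Big)\\
+(u_n\cdot\nabla H_n+v_n\cdot\nabla A)\cdot W_n=0 .
\end{multline*}

Now let $n\to\infty$. Since $r_n$ converges in $L^3(L^2)$, the fields $H_n$, $\nabla H_n$ and $W_n$ converge in $L^3_{\rm loc}$ for $|x|>2$. Moreover, $k_n$ converges as a distribution, and $q_n$ converges weakly in $L^{3/2}_{\rm loc}$ for $|x|>2$. The limits $H$, $W$, $k$, $q$ satisfy \eqref{whole}, \eqref{kbound} and \eqref{cyl}. The last identity turns into the corresponding inequality ``$\le0$''.

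Put $B:=A+H$, so that $u=W+B$. For $|x|>2$ both $A$ and $B$ are gradients, whence
\[
u\cdot\nabla H+v\cdot\nabla A=W\cdot\nabla B+\tfrac12\nabla\big(|B|^2-|A|^2\big).
\]
Consequently Theorem \ref{JS} applies on every cylinder $Q$ as above, with $\pi=q+\frac12(|B|^2-|A|^2)$. It bounds $W$ in $C^\gamma$ on the corresponding half-size cylinder. Interpolation with \eqref{cyl} bounds $W$ in $C^{\gamma/2}$ by $C\eta^\theta$. Adding the harmonic fields $H$ and $A$ gives \eqref{hold}.
\end{proof}

The third lemma gives the decay of the oscillatory part.

\begin{lem}\label{osc}
If $\eta_0$ is small, then $|w|\le C\eta^\theta|x|^{-2}$ almost everywhere in $\{|x|\ge4\}$.
\end{lem}

\begin{proof}
Put $m(x):=\esup_t|w(t,x)|$. By \eqref{hold}, $m\le C\eta^\theta$ for $|x|\ge4$. Since $M\otimes M$ does not depend on time,
\[
\Pp S=\Pp(w\otimes v+M\otimes w+A\otimes v+v\otimes A).
\]
Hence $|\Pp S(t,y)|\le C\eta^\theta\big(m(y)+|y|^{-2}\big)$ for $|y|\ge4$.

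By \eqref{whole} and Lemma \ref{kernel},
\[
w=\Pp H+\Gamma*\Pp k-\Gamma*\Div\Pp S .
\]
Let $|x|\ge5$. The first two terms are bounded by $C\eta|x|^{-3}$. By \eqref{basic}, so is the contribution of $\{|y|<4\}$ to the third. For the remaining part we use
\[
\int_0^1|\nabla\Gamma(s,x)|\,\mathrm ds\le CG(x),\qquad G(x):=|x|^{-2}(1+|x|)^{-2}.
\]
Define $\mathcal Lh(x):=\int_{|y|\ge4}G(x-y)h(y)\,\mathrm dy$ for $|x|\ge4$. Since $G\in L^1$, the operator $\mathcal L$ is bounded on $L^\infty$. Splitting the integral at $|x-y|=|x|/2$ shows that $\mathcal L(|\cdot|^{-2})\le C|x|^{-2}$. We conclude that
\[
m\le C\eta^\theta|x|^{-2}+C\eta^\theta\mathcal Lm\qquad(|x|\ge4);
\]
for $4\le|x|\le5$ this follows from \eqref{hold}. Iterate this inequality. For small $\eta_0$ the remainder $(C\eta^\theta\mathcal L)^jm$ tends to zero uniformly, and the other terms sum to at most $C\eta^\theta|x|^{-2}$.
\end{proof}

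\begin{proof}[Proof of Theorem \ref{far}]
The first estimate in \eqref{farest} follows from Lemma \ref{osc} and the bound on $A$. For $|x|>1$, the fields $\partial_tA$, $\Delta A$ and $A\cdot\nabla A$ are gradients, so $u$ solves the Navier--Stokes equations there. Its mean $U:=\PP u$ satisfies
\[
-\Delta U+U\cdot\nabla U+\nabla P=\Div F,\qquad F:=-\PP(\Pp u\otimes\Pp u).
\]
We have $|F|\le C\eta^\theta|x|^{-4}$ for $|x|\ge4$, and Lemma \ref{mean} gives $\norm U_{3,\infty}\le C\eta$. By \eqref{hold}, both $U$ and $F-U\otimes U$ are bounded by $C\eta^\theta$ in $C^{\gamma/2}(5<|x|<8)$. After adding a constant to $P$, interior Schauder estimates for the Stokes system give
\[
|U|+|\nabla U|+|P|\le C\eta^\theta\qquad(6<|x|<7).
\]
Theorem \ref{KMT} now yields the second estimate, together with $|U|\le C\eta^\theta|x|^{-1}$. The third follows by letting $|x|\to\infty$, since $U^b$ is homogeneous.
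\end{proof}

\section{Regularized Problem}

We return to \eqref{NS}, with $T\ge1$, and lift the boundary values. Let $\phi(t)$ be the flux of $u_*(t)$ out of the body, and put
\[
a(t,x):=\phi(t)\frac x{4\pi|x|^3}+a_0(t,x).
\]
Here $a_0$ is a solenoidal extension of the remaining boundary values, which have zero flux. It is supported in $B_{R_0}$, depends linearly on $u_*(t)$, and satisfies $\norm{a_0}_{C^2}\le C\norm{u_*}_{C^3}$; see \cite[Section 2.3]{KMT}. The field $v:=u-a$ vanishes on $\partial\Omega$ and must solve
\begin{equation}\label{veq}
\partial_tv-\Delta v+(v+d)\cdot\nabla v+v\cdot\nabla a+\nabla p=g,
\end{equation}
where
\[
d:=a-v_b,\qquad g:=f-\partial_ta_0+\Delta a_0-d\cdot\nabla a .
\]
For $|x|>R_0$ the field $g$ is a gradient. Since $\sup_t\norm{u_*}_{C^3}\le2\NN$, we have
\begin{equation}\label{data}
\begin{gathered}
|a|\le C\NN|x|^{-2},\qquad\norm d_\infty+\norm{\nabla a}_{3/2}+\norm{\nabla a}_\infty\le C\rho,\\
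\norm g_{6/5}+\norm g_2\le C(1+\NN)\rho .
\end{gathered}
\end{equation}

For $0<\delta\le1$ we consider the damped and mollified equation
\begin{equation}\label{vdelta}
\partial_tv+\delta v-\Delta v+(J_\delta v+d)\cdot\nabla v+v\cdot\nabla a+\nabla p=g .
\end{equation}
We write $[v,\varphi]:=(\nabla v,\nabla\varphi)+\delta(v,\varphi)$ and $[v]^2:=[v,v]$.

\begin{thm}\label{reg}
There is $C_1=C_1(\Omega,R_0)$ with the following property. Put $\Lambda:=e^{C_1(1+\NN)}$ and assume $T\ge(2\Lambda)^4$. Then for every $\delta\in(0,1]$, equation \eqref{vdelta} has a $T$-periodic weak solution $v^\delta\in L^\infty(L^2)\cap L^2(H^1_{0,\sigma}(\Omega))$ with
\begin{equation}\label{regest}
\int_0^T[v^\delta]^2\dt\le\Lambda,\qquad\esup_t\norm{\Pp v^\delta(t)}_2^2\le16\Lambda .
\end{equation}
\end{thm}

Let $\mathcal H$ be a finite-dimensional space of solenoidal fields in $C_0^\infty(\Omega)$. For $\sigma\in[0,1]$, consider the following system for $v(t)\in\mathcal H$:
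\begin{equation}\label{gal}
(\partial_tv,\varphi)+[v,\varphi]+\big((J_\delta v+\sigma d)\cdot\nabla v,\varphi\big)+\sigma(v\cdot\nabla a,\varphi)=\sigma(g,\varphi)\quad(\varphi\in\mathcal H).
\end{equation}
Put $E(v):=\int_0^T[v]^2\dt$. The next lemma takes the place of an a priori bound.

\begin{lem}\label{gap}
The constant $C_1$ can be chosen, independently of $\mathcal H$, $\delta$ and $\sigma$, so that for $T\ge(2\Lambda)^4$ every $T$-periodic solution of \eqref{gal} with $E(v)\le2\Lambda$ satisfies \eqref{regest}.
\end{lem}

\begin{proof}
Put $y_0:=2\Lambda/T$. The assumption on $T$ says that $Ty_0^{4/3}\le1$; in particular, $y_0\le1$. Choose $t_0$ with $[v(t_0)]^2\le y_0$. On $I:=[t_0,t_0+T]$, let $V(t)\in\mathcal H$ solve
\[
(\partial_tV,\varphi)+[V,\varphi]=0\quad(\varphi\in\mathcal H),\qquad V(t_0)=v(t_0).
\]
Testing with $\partial_tV$ gives
\begin{equation}\label{lin}
[V(t)]^2\le y_0,\qquad
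\norm{V(t)-V(t_0)}_2^2\le T\int_I\norm{\partial_tV}_2^2\dt\le\tfrac12Ty_0=\Lambda .
\end{equation}

The difference $z:=v-V$ vanishes at $t_0$ and satisfies
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\norm z_2^2+[z]^2
=-(J_\delta v\cdot\nabla V,z)-\sigma(d\cdot\nabla V+v\cdot\nabla a-g,z).
\]
By the inequalities of H\"older, Sobolev and Young,
\begin{align*}
|(J_\delta v\cdot\nabla V,z)|
&\le C\big(y_0^{1/2}+\norm{\nabla z}_2\big)\,y_0^{1/2}\,\norm z_2^{1/2}\norm{\nabla z}_2^{1/2}\\
&\le\norm{\nabla z}_2^2+Cy_0^{4/3}\big(1+\norm z_2^2\big).
\end{align*}
Put $Z:=\norm z_2^2+(1+\NN)^2$. By \eqref{data} and $\norm V_6\le C$, the remaining term is bounded by $C\rho Z$. Hence
\[
Z'\le C\big(\rho+y_0^{4/3}\big)Z,\qquad\text{and so}\qquad
Z\le(1+\NN)^2e^{C(1+\NN)}\quad\text{on }I .
\]
This bound does not involve $\Lambda$.

Now test \eqref{gal} with $v=V+z$ and integrate over $I$. By periodicity and \eqref{data},
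\[
E(v)=\sigma\int_I\big((g,v)-(v\cdot\nabla a,v)\big)\dt\le C\int_I\rho Z\dt\le C\NN\sup_IZ .
\]
We can therefore fix $C_1$ so that $E(v)\le\Lambda$ and $Z\le\Lambda$. With \eqref{lin} we obtain $\norm{v(t)-v(t_0)}_2\le2\sqrt\Lambda$, and hence $\norm{\Pp v(t)}_2\le4\sqrt\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
The nonlinear term in \eqref{gal} vanishes for $\varphi=v$. Hence $\big|\frac{\mathrm d}{\mathrm dt}\norm v_2^2\big|$ is bounded by a multiple of $1+\norm v_2^2$, with a factor depending on $\mathcal H$ and the data. Solutions therefore exist for all times. Let $\Phi_\sigma(v_0)$ be the value at time $T$ of the solution $v$ with $v(0)=v_0$.

The set
\[
\mathcal O:=\{(\sigma,v_0)\in[0,1]\times\mathcal H:\ E(v)<2\Lambda\}
\]
is relatively open. It is bounded, by the differential inequality above and $E(v)\ge\delta\int_0^T\norm v_2^2\dt$. On its relative boundary $E(v)=2\Lambda$, so by Lemma \ref{gap} this boundary contains no fixed point of $\Phi_\sigma$. The Brouwer degree of $\mathrm{Id}-\Phi_\sigma$ on the slice $\mathcal O_\sigma$ is thus independent of $\sigma$. For $\sigma=0$ we have $0\in\mathcal O_0$ and $\norm{\Phi_0(v_0)}_2\le e^{-\delta T}\norm{v_0}_2$, so the degree is $1$. Hence \eqref{gal} has a periodic solution for $\sigma=1$, and it satisfies \eqref{regest}.

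Let $\mathcal H$ run through an increasing sequence whose union is dense in $H^1_{0,\sigma}(\Omega)$. For fixed $\delta$, the solutions are bounded in $L^\infty(L^2)\cap L^2(H^1)$. For each $\varphi$ in the union, the functions $t\mapsto(v(t),\varphi)$ are equicontinuous. A subsequence therefore converges weakly in $L^2(\Omega)$, uniformly in $t$. By Friedrichs' lemma it converges in $L^2_{\rm loc}(\R\times\R^3)$. The limit solves \eqref{vdelta} and inherits \eqref{regest}.
\end{proof}

\section{Fully Nonlinear Problem}

A $T$-periodic field $u$ is called a \emph{weak solution} of \eqref{NS} if $u-a\in L^2(D^{1,2}_{0,\sigma}(\Omega))$, $\Pp u\in L^\infty(L^2(\Omega))$, and the momentum equation holds against all solenoidal test fields supported in $\R\times\Omega$.

\begin{thm}\label{main}
Let $\alpha\in(1,2)$. There are positive constants $c$, $C$ and $\vartheta$, depending only on $\Omega$, $R_0$ and $\alpha$, with the following property. For every $T>1$ and all $T$-periodic data $(v_b,u_*,f)$ with
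\[
1+\NN\le c\log T,
\]
problem \eqref{NS} has a weak solution $u$ satisfying
\begin{equation}\label{mainen}
\int_0^T\norm{\nabla u}_2^2\dt+\esup_t\norm{\Pp u(t)}_2^2\le e^{C(1+\NN)} .
\end{equation}
If the net motion vanishes, there is $b\in\R^3$ with $|b|\le CT^{-\vartheta}$ such that
\begin{equation}\label{mainfar}
|u(t,x)|\le\frac{CT^{-\vartheta}}{|x|},\qquad
|u(t,x)-U^b(x)|\le\frac{CT^{-\vartheta}}{|x|}\bigg(\frac{\sqrt T}{|x|}\bigg)^{\alpha-1}
\end{equation}
for almost every $(t,x)$ with $|x|\ge7\sqrt T$.
\end{thm}

\begin{proof}
Put $L:=\sqrt T$. The hypothesis reads $T\ge e^{(1+\NN)/c}$. For small $c$ it implies $T\ge(2\Lambda)^4$ and $L\ge2(R_0+\NN)$.

Let $v^\delta$ be given by Theorem \ref{reg}. By \eqref{regest}, the family $v^\delta$ is bounded in $L^2(D^{1,2}_{0,\sigma})$, and $\Pp v^\delta$ is bounded in $L^\infty(L^2)$. Apply Rellich's theorem to $\PP v^\delta$, and the compactness argument of the preceding proof to $\Pp v^\delta$. Along a sequence $\delta\to0$ we obtain $v^\delta\to v$ in $L^2_{\rm loc}(\R\times\R^3)$. The limit solves \eqref{veq}. Hence $u:=v+a$ is a weak solution, and \eqref{mainen} follows from \eqref{regest} and the bounds on $a$.

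Assume now $X(T)=0$. Then $X$ is periodic and $|X|\le\NN$. We pass to the frame of the liquid at infinity and rescale:
\begin{align*}
\tilde v^\delta(t,x)&:=L\,v^\delta\big(L^2t,Lx-X(L^2t)\big),\\
A(t,x)&:=\mathbf 1_{\{|x|>1\}}\,L\,a\big(L^2t,Lx-X(L^2t)\big).
\end{align*}
These fields are $1$-periodic. For $|x|>1$ we have $|Lx-X|\ge L|x|/2>R_0$. In this region $A$ is therefore the gradient of a harmonic function, with $|A|\le C\NN L^{-1}|x|^{-2}$, and $g$ is a gradient. The change of frame removes the term $-v_b\cdot\nabla v^\delta$. Thus $\tilde v^\delta$ solves \eqref{app}, with damping $\delta L^2$ and mollification radius $\delta/L$. Both tend to zero with $\delta$.

To verify \eqref{small}, note first that
\[
\norm{v^\delta(t,\cdot-X(t))-\PP v^\delta}_2\le\norm{\Pp v^\delta(t)}_2+\NN\norm{\nabla\PP v^\delta}_2\le5\sqrt\Lambda .
\]
Here we used $\norm{\nabla\PP v^\delta}_2^2\le\Lambda/T$ and $\NN\le L$. Under the rescaling, both terms in \eqref{small} are multiplied by $L^{-1}$. Consequently
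\[
\int_0^1\norm{\nabla\tilde v^\delta}_2^2\dt+\esup_t\norm{\Pp\tilde v^\delta(t)}_2^2\le\frac{C\Lambda}L\le CT^{-1/4}.
\]
Since also $\NN^2\le\Lambda$, the hypotheses of Theorem \ref{far} hold with $\eta=CT^{-1/8}$. For small $c$ we have $\eta\le\eta_0$.

Put $\vartheta:=\theta/8$ and scale \eqref{farest} back, using that $U^b$ is invariant under the scaling. With $\xi:=x+X(t)$,
\[
|u(t,x)-U^b(\xi)|\le CT^{-\vartheta}L^{\alpha-1}|\xi|^{-\alpha}\qquad(|\xi|>6L).
\]
The last estimate in \eqref{farest} gives $|b|+|x||U^b|+|x|^2|\nabla U^b|\le CT^{-\vartheta}$. For $|x|\ge7L$ we have $|\xi|>6L$ and
\[
|U^b(\xi)-U^b(x)|\le CT^{-\vartheta}L|x|^{-2}.
\]
This proves \eqref{mainfar}.
\end{proof}

We now fix a stroke and repeat it with period $T$. For large $T$, let $u_T$ be a solution constructed above. Call the stroke \emph{regular} if, when it is performed once, equation \eqref{veq} with $v(0)=0$ has a solution
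\[
v^*\in L^\infty\big(0,\infty;H^1_{0,\sigma}(\Omega)\big).
\]
In that case $u^*:=v^*+a$ is the global strong flow that the stroke produces from rest.

\begin{thm}\label{strong}
If the stroke is regular, then for all large $T$ the solution $u_T$ is strong, that is, $\nabla u_T\in L^\infty(L^2)$ and $\partial_tu_T,\nabla^2u_T\in L^2(L^2)$. Moreover,
\begin{equation}\label{close}
\esup_{0<t<T}\norm{\nabla(u_T-u^*)(t)}_2^2\le C/T,
\end{equation}
where $C$ depends on the stroke but not on $T$. If the stroke is not regular, then $\esup_t\norm{\nabla u_T(t)}_2\to\infty$ as $T\to\infty$.
\end{thm}

\begin{proof}
Constants may now depend on the stroke. Let $\mathcal A$ be the Stokes operator of $\Omega$. Heywood's inequality \cite{Hey} states that $\norm{\nabla^2z}_2\le C(\norm{\mathcal Az}_2+\norm{\nabla z}_2)$ on the domain of $\mathcal A$. It gives, uniformly in $\delta$ and also with $J_\delta$ omitted,
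\begin{equation}\label{H1}
|(J_\delta z\cdot\nabla z,\mathcal Az)|\le\tfrac14\norm{\mathcal Az}_2^2+C\big(\norm{\nabla z}_2^4+\norm{\nabla z}_2^6\big).
\end{equation}
Since $J_\delta v^\delta$ is bounded, linear $L^2$ theory shows that $v^\delta\in L^2(H^2)$ and $\partial_tv^\delta\in L^2(L^2)$.

We first show that the flow is small before each stroke. The data vanish on $[1,T]$. There $y:=\norm{\nabla v^\delta}_2^2$ satisfies $y'\le C(y^2+y^3)$, by \eqref{H1}. Since $\int_0^Ty\dt\le\Lambda$, there is $t_0\in[1,T/2]$ with $y(t_0)\le3\Lambda/T$. As long as $y\le1$, Gronwall's inequality gives $y(t)\le y(t_0)e^{2C\Lambda}$. For large $T$ we conclude that
\begin{equation}\label{quiet}
\norm{\nabla v^\delta(t)}_2^2\le C/T\qquad(T/2\le t\le T).
\end{equation}
By periodicity, the same bound holds on $[-T/2,0]$.

Suppose that the stroke is regular. The energy equality and \eqref{H1} show that $\mu:=\norm{\nabla v^*}_{H^1}^2+\mathbf 1_{(0,1)}$ is integrable on $(0,\infty)$. On $(0,T)$, the difference $z:=v^\delta-v^*$ solves
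\[
\partial_tz+\delta z+\mathcal Az=-\Pi\big(J_\delta z\cdot\nabla z+(J_\delta v^*+d)\cdot\nabla z+J_\delta z\cdot\nabla v^*+z\cdot\nabla a+e_\delta\big),
\]
where $e_\delta:=(J_\delta v^*-v^*)\cdot\nabla v^*+\delta v^*$. By dominated convergence, $e_\delta\to0$ in $L^2(0,T;L^2)$ as $\delta\to0$. Test with $\mathcal Az$, and use $\norm{v^*}_\infty+\norm{\nabla v^*}_3\le C\norm{\nabla v^*}_{H^1}$. For $Y:=\norm{\nabla z}_2^2$ we obtain
\[
Y'+\norm{\mathcal Az}_2^2\le C(\mu+Y+Y^2)Y+C\norm{e_\delta}_2^2 .
\]
Here $\int_0^T(\mu+Y)\dt\le C$, and $Y(0)\le C/T$ by \eqref{quiet}. For large $T$ and small $\delta$, Gronwall's inequality keeps $Y$ below $1$ and yields
\[
\sup_{(0,T)}Y+\int_0^T\norm{\mathcal Az}_2^2\dt\le\frac CT+C\int_0^T\norm{e_\delta}_2^2\dt .
\]
Heywood's inequality and the equation then bound $\nabla^2z$ and $\partial_tz$ in $L^2(L^2)$, uniformly in $\delta$. Letting $\delta\to0$ proves the first assertion and \eqref{close}.

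Conversely, suppose that $\esup_t\norm{\nabla u_T}_2$ stays bounded along a sequence $T\to\infty$. Put $v_T:=u_T-a$. By \eqref{regest}, $\norm{\nabla\PP v_T}_2\to0$, and $\Pp v_T$ is bounded in $L^\infty(\R;H^1_{0,\sigma})$. A subsequence of $v_T$ converges in $L^2_{\rm loc}(\R\times\R^3)$ to a field $v^*\in L^\infty(\R;H^1_{0,\sigma})$. This field solves \eqref{veq} with a single stroke. By \eqref{quiet}, it vanishes for $t<0$. Hence the stroke is regular.
\end{proof}

\begin{rem}
According to the recent blow-up theorem for smooth forces, both alternatives in Theorem \ref{strong} occur. In the form given in the preprint \cite[Corollary 1.3]{LR}, that theorem provides a smooth, compactly supported force and a solution on $\R^3$ that starts from rest, stays supported in a fixed compact set, and becomes unbounded in finite time. After rescaling and translation into $\Omega\cap B_{R_0}$, this force is a stroke that is not regular. Thus Theorem \ref{main} cannot be supplemented by a bound for $\esup_t\norm{\nabla u}_2$ in terms of $\NN$. None of the proofs above depends on \cite{LR}.
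\end{rem}

\begin{rem}
The logarithm in \eqref{cond} comes from the exponential growth of energy that a large flux may cause in Lemma \ref{gap}. The far-field argument needs only that the two quantities in \eqref{regest} be small compared with $\sqrt T$. We do not know the largest growth of $\NN$ with $T$ for which Theorem \ref{main} remains true. In particular, it is open whether a small time average $\NN/T$ suffices for data of bounded amplitude.
\end{rem}

\end{document}
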